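\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hdg}{\mathrm{Hdg}}

\begin{document}

\title[Hodge conjecture via stratification]
{A short proof of the Hodge conjecture for the moduli space of rank two sheaves over a nodal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C30, 14D20, 14H60}

\begin{abstract}
We give a short proof of a theorem of Dan and Kaur: on a very general irreducible curve with one node, the moduli space of semi-stable rank $2$ sheaves with fixed determinant of odd degree has a desingularization satisfying the Hodge conjecture. The proof cuts the desingularization into three strata and uses no degeneration. It works whenever the conjecture holds for the Jacobian of the normalization. It also gives a corrected formula for the algebraic Poincar\'e polynomial.
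\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth, complex projective variety. The classes of subvarieties of codimension $i$ span a subspace $H^{2i}_A(Y)$ of the space of \emph{Hodge classes}
\[H^{2i}_{\Hdg}(Y):=H^{2i}(Y,\mb{Q})\cap H^{i,i}(Y),\]
and the Hodge conjecture asserts that the two spaces coincide. It is known for the Jacobian of a very general smooth curve. Balaji, King and Newstead \cite{BKN} showed that it passes from the Jacobian of any smooth curve to the moduli space of stable rank $2$ bundles on that curve with fixed determinant of odd degree. Dan and Kaur \cite{DK} took up the same question for nodal curves, and the purpose of this article is to give a simpler proof of their theorem.

Fix an irreducible projective curve $X_0$ of arithmetic genus $g\ge 2$ whose only singularity is one node, and a line bundle $\mc{L}_0$ on $X_0$ of odd degree $d$. Write $C$ for the normalization and $p,q\in C$ for the points over the node. We call $X_0$ \emph{very general} if $(C,p,q)$ is very general in $\mc{M}_{g-1,2}$. Let $U_{X_0}(2,\mc{L}_0)$ be the moduli space of semi-stable, torsion-free sheaves $\mc{E}$ of rank $2$ and degree $d$ that admit a map $\wedge^2\mc{E}\to\mc{L}_0$ which is invertible away from the node. This space is singular. It is desingularized by a component $\mc{G}_0$ of the Gieseker moduli space (see \S\ref{sec:gies}), and $\mc{G}_0$ is the variety studied in \cite{DK}.

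\begin{thm}\label{thm:intro1}
If the Hodge conjecture holds for the Jacobian $J$ of $C$, then it holds for the desingularization $\mc{G}_0$ of $U_{X_0}(2,\mc{L}_0)$. In particular, it holds for $\mc{G}_0$ when $X_0$ is very general, and for every $X_0$ when $g\le 4$.
\end{thm}

This is proved as Theorem \ref{thm:main}. The very general case is \cite[Theorem 1.1]{DK}.

The approach of \cite{DK} is to smooth $X_0$ and study the limit mixed Hodge structure of the resulting family of moduli spaces. It requires a relative Mumford--Newstead isomorphism, a semi-stable model of the compactified Jacobian, and a comparison of algebraic classes along the specialization sequence. We work on $\mc{G}_0$ alone. Let $M$ be the moduli space of stable rank $2$ bundles on $C$ whose determinant is the pull-back of $\mc{L}_0$. Then $\mc{G}_0$ is the disjoint union of three smooth strata:
\begin{enumerate}
\item the exceptional divisor, a $\mb{P}^1\times\mb{P}^1$-bundle over $M$;
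\item the bundles with stable pull-back to $C$, an open subset of a quadric bundle over $M$;
\item the bundles with unstable pull-back to $C$, a vector bundle over $J$.
\end{enumerate}
Each stratum inherits the Hodge conjecture from its base, and the Gysin sequence passes it on to $\mc{G}_0$. Besides standard Hodge theory and moduli theory, we quote the construction of $\mc{G}_0$ (Theorem \ref{thm:gies}) and the case of smooth curves (Theorem \ref{thm:smooth}). Both are also inputs to \cite{DK}. No result proved in \cite{DK} is used.

Adding up the strata also gives the \emph{algebraic Poincar\'e polynomial}
$P_A(Y):=\sum_i \dim H^{2i}_A(Y)\,t^i$ of $\mc{G}_0$. Put
\[H(g,t):=\frac{(1-t^g)(1-t^{g+1})(1-t^{g+2})}{(1-t)(1-t^2)(1-t^3)}.\]

\begin{thm}\label{thm:intro2}
For $X_0$ very general,
\[P_A(\mc{G}_0)=(1+t+t^2+t^3)\,H(g-1,t)+t^{g-1}(1+t+\dots+t^{g-1}).\]
\end{thm}

This follows from Theorem \ref{thm:poly}. It corrects the formula of \cite[Theorem 1.2]{DK}, as we explain in Remark \ref{rem:compare}.

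The ideas combined here have earlier sources. The comparison of stability on $X_0$ and on $C$ goes back to Gieseker \cite{Gie} and Bhosle \cite{Bho}. The quadric bundle in (2), and its birational relation to $\mc{G}_0$, are due to Thaddeus \cite{Tha}, who adapted Gieseker's analysis to fixed determinant. We do not need the structure of that birational map. Recently Das \cite{Das} used Harder--Narasimhan strata to compute the virtual Poincar\'e polynomial of the Gieseker space with variable determinant. The form of the Hodge conjecture for open varieties that we use is Jannsen's \cite{Jan}. Reductions of the conjecture for moduli spaces on smooth curves to simpler pieces appear in the work of Arapura \cite{Ara} and of Mu\~noz, Oliveira and S\'anchez \cite{MOS}.

\medskip
{\bf Notation:} Varieties are complex and quasi-projective, and points are closed points. Moduli spaces and loci in them carry the reduced structure. Cohomology has rational coefficients. For a bundle $E$ on $C\times T$ and $x\in C$, we write $E_x$ for its restriction to $\{x\}\times T$.

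\section{Preliminaries: Hodge classes on open varieties}

The two lemmas of this section are standard, and we include their proofs. Let $Y$ be a smooth variety. By \cite[3.2.15, 3.2.17]{Del}, the weights of $H^k(Y)$ are at least $k$, and $W_kH^k(Y)$ is the image of $H^k(\overline{Y})$ for any smooth projective compactification $\overline{Y}$. Thus $W_kH^k(Y)$ is a polarizable pure Hodge structure. Such structures form a semi-simple category, so taking Hodge classes preserves exact sequences of them.

\begin{defi}
Let $H^{2i}_{\Hdg}(Y)$ be the space of rational classes of type $(i,i)$ in $W_{2i}H^{2i}(Y)$. We say that $Y$ \emph{satisfies the Hodge conjecture} if, for all $i$, this space is spanned by classes of closed subvarieties. For projective $Y$ this is the usual conjecture, and in that case we put $P_{\Hdg}(Y):=\sum_i\dim H^{2i}_{\Hdg}(Y)\,t^i$.
\end{defi}

\begin{lem}\label{lem:gysin}
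Let $Z$ be a smooth, closed subvariety of a smooth variety $Y$.
\begin{enumerate}
\item If $Y$ satisfies the Hodge conjecture, so does $Y\setminus Z$.
\item If $Z$ and $Y\setminus Z$ satisfy the Hodge conjecture, so does $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be the codimension of $Z$. The Gysin sequence
\[H^{2i-2r}(Z)(-r)\to H^{2i}(Y)\to H^{2i}(Y\setminus Z)\to H^{2i-2r+1}(Z)(-r)\]
is an exact sequence of mixed Hodge structures, and its last term has weights greater than $2i$. Applying $W_{2i}$ and taking Hodge classes gives the exact sequence
\[H^{2i-2r}_{\Hdg}(Z)\to H^{2i}_{\Hdg}(Y)\to H^{2i}_{\Hdg}(Y\setminus Z)\to 0.\]
Both maps preserve algebraic classes, and (1) follows. For (2), take a Hodge class on $Y$ and represent its restriction to $Y\setminus Z$ by a cycle. After subtracting the closure of this cycle, the class comes from a Hodge class on $Z$, which is algebraic.
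\end{proof}

\begin{lem}\label{lem:LH}
Let $f:Y\to B$ be a smooth morphism of smooth projective varieties, with $B$ simply connected. Suppose that divisor classes generate the cohomology ring of a fiber $F$. Then $P_{\Hdg}(Y)=P_{\Hdg}(F)P_{\Hdg}(B)$, and $Y$ satisfies the Hodge conjecture if $B$ does.
\end{lem}

\begin{proof}
As $B$ is simply connected, $H^2(Y)\to H^2(F)$ is surjective \cite[4.1.1]{Del}. So divisor classes on $F$ lift to Hodge classes on $Y$, and the lifts are algebraic by the Lefschetz $(1,1)$-theorem. Choose monomials $\xi_a\in H^{2n_a}_A(Y)$ in these lifts which restrict to a basis of $H^*(F)$. By Leray--Hirsch,
\[\bigoplus_a H^{2i-2n_a}(B)(-n_a)\to H^{2i}(Y),\qquad (\beta_a)\mapsto\sum_a f^*\beta_a\cup\xi_a,\]
is an isomorphism of Hodge structures. It sends algebraic classes to algebraic classes, which gives both claims.
\end{proof}

The hypothesis on $F$ holds for $\mb{P}^3$, for $\mb{P}^1\times\mb{P}^1$, and for a smooth quadric threefold, whose rational cohomology has the basis $1,h,h^2,h^3$ with $h$ the hyperplane class.

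\section{Stratification of the Gieseker moduli space}

\subsection{Notation}
Let $\pi:C\to X_0$ be the normalization map, so that $C$ has genus $g-1$. Put $L:=\pi^*\mc{L}_0$ and $J:=\mr{Pic}^0(C)$. The moduli space $M$ of stable rank $2$ bundles on $C$ with determinant $L$ is smooth, projective and simply connected \cite{New1}. For $g=2$ it is a point \cite{Ati}. Let $U^\circ\subset U_{X_0}(2,\mc{L}_0)$ be the open subset of locally free sheaves. Since $d$ is odd, semi-stable sheaves are stable, and there are universal bundles on $C\times M$ and on $X_0\times U^\circ$ (see \cite[Chapter 5]{New2}).

\subsection{The desingularization}\label{sec:gies}
The Gieseker moduli space $\mc{G}_{X_0}(2,\mc{L}_0)$ parametrizes certain bundles on $X_0$ and on the curves obtained by replacing the node with a chain of rational curves. Push-forward to $X_0$ defines a morphism $\theta$ from this space to $U_{X_0}(2,\mc{L}_0)$. All we need about it is the following known description; see \cite[\S 6]{Tha}, \cite[Theorem 3.7]{Sun} and \cite[Theorem A.7]{BDK}.

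\begin{thm}\label{thm:gies}
The space $\mc{G}_{X_0}(2,\mc{L}_0)$ has two irreducible components $\mc{G}_0$ and $\mc{G}_1$, both smooth and projective. The component $\mc{G}_1$ is a $\mb{P}^3$-bundle over $M$, and $D:=\mc{G}_0\cap\mc{G}_1$ is a $\mb{P}^1\times\mb{P}^1$-bundle over $M$. The morphism $\theta:\mc{G}_0\to U_{X_0}(2,\mc{L}_0)$ is a desingularization, and it identifies $\mc{G}_0\setminus D$ with $U^\circ$.
\end{thm}

\begin{rem}
The last clause is often left implicit, so we recall the reason for it. On the Gieseker space with variable determinant, $\theta$ is an isomorphism over the locally free sheaves and has fiber $\mb{P}^3$ over each sheaf of the form $\pi_*V$ (see \cite{Gie,NS}). No sheaf $\mc{E}\in U_{X_0}(2,\mc{L}_0)$ has the remaining local type $\mc{O}\oplus\mathfrak{m}$ at the node, since $\wedge^2\mc{E}/\mr{torsion}$ would be a non-invertible subsheaf of $\mc{L}_0$ of degree $d$. Hence the complement of $U^\circ$ consists of the sheaves $\pi_*V$ with $V$ stable of determinant $L(-p-q)$, and its preimage is irreducible of dimension $\dim M+3$. This preimage contains $\mc{G}_1$, because the open subset $\theta^{-1}(U^\circ)$ of $\mc{G}_0\cup\mc{G}_1$ lies in $\mc{G}_0$. So it equals $\mc{G}_1$.
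\end{rem}

It remains to describe $U^\circ$. Twisting by a line bundle on $X_0$ changes neither $U^\circ$ nor $M$, so \emph{we assume $d=-1$ for the rest of this section}.

\subsection{Stability and the normalization}
A vector bundle $\mc{E}$ on $X_0$ is the same as a pair $(E,\phi)$, where $E=\pi^*\mc{E}$ is a bundle on $C$ and $\phi:E_p\to E_q$ is an isomorphism. Namely, $\mc{E}\subset\pi_*E$ consists of the sections $s$ with $\phi(s(p))=s(q)$. The same holds in families.

Suppose that $E$ is a family of bundles with determinant $L$, parametrized by a variety $T$. By the seesaw theorem, $\det E$ is the tensor product of $L$ with a line bundle from $T$. So the isomorphism $L_p\cong L_q$ defining $\mc{L}_0$ identifies $\det E_p$ with $\det E_q$, and the determinant of a map $\phi:E_p\to E_q$ is a function on $T$. The pair $(E,\phi)$ is a family of bundles with determinant $\mc{L}_0$ exactly when $\det\phi=1$.

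\begin{lem}\label{lem:stab}
A bundle $(E,\phi)$ on $X_0$ of rank $2$ and degree $-1$ is stable if and only if
\begin{enumerate}
\item[(a)] $E$ is stable, or
\item[(b)] $E$ has a line subbundle $N$ of degree $0$ with $\phi(N_p)\ne N_q$.
\end{enumerate}
In case (b), $N$ is the only rank one subsheaf of $E$ of non-negative degree.
\end{lem}

\begin{proof}
The saturated rank one subsheaves of $\mc{E}$ are the sheaves $\mc{E}\cap\pi_*N$, for $N\subset E$ a line subbundle. Stability means that they all have negative degree. Now $\mc{E}\cap\pi_*N$ is the kernel of the surjection
\[\pi_*N\to\phi(N_p)+N_q,\qquad s\mapsto\phi(s(p))-s(q),\]
and $\deg\pi_*N=\chi(N)-\chi(\mc{O}_{X_0})=\deg N+1$. So it has degree $\deg N$ if $\phi(N_p)=N_q$, and degree $\deg N-1$ otherwise. Thus $\mc{E}$ is stable if and only if every line subbundle of $E$ of non-negative degree is as in (b). Finally, let $N$ be a line subbundle of degree $0$. A rank one subsheaf of non-negative degree maps to zero in $E/N$, which has degree $-1$, and therefore equals $N$.
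\end{proof}

\subsection{The two strata of vector bundles}
Let $Z\subset U^\circ$ be the locus of bundles of type (b).

\begin{prop}\label{prop:Z}
The locus $Z$ is closed in $U^\circ$, and is isomorphic to the total space of a vector bundle of rank $g-1$ over $J$.
\end{prop}

\begin{proof}
Consider the universal pair $(E,\phi)$ over $U^\circ$, and the relative Quot scheme of quotients of $E$ of rank $1$ and degree $-1$. By Lemma \ref{lem:stab}, its fibers are empty outside $Z$ and are single points over $Z$. These points are reduced, as the tangent space $\mr{Hom}(N,E/N)$ vanishes. A projective morphism with such fibers is a closed immersion. Hence $Z$ is closed, and the subbundles in (b) form a line subbundle $N$ of $E$ over $C\times Z$.

Let $\mc{N}$ be a Poincar\'e bundle on $C\times J$. Let $\mc{Q}$ be $L\otimes\mc{N}^{-1}$, twisted by a line bundle from $J$ so that there is an isomorphism $c:\mc{N}_p\to\mc{Q}_q$, and fix $c$. The bundle $\mc{K}:=\mc{Q}^{-1}\otimes\mc{N}(-p-q)$ has degree $-1$ on each copy of $C$, where it therefore has $h^0=0$ and $h^1=g-1$. By cohomology and base change, $R^1\mr{pr}_{J*}\mc{K}$ is a vector bundle of rank $g-1$, and its total space $W$ represents extensions of $\mc{Q}$ by $\mc{N}(-p-q)$. Equivalently, $W$ represents extensions with splittings at $p$ and $q$:
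\begin{equation}\label{eq:ext}
0\to\mc{N}\to E\to\mc{Q}\to0,\qquad E_p=\mc{N}_p\oplus\mc{Q}_p,\qquad E_q=\mc{N}_q\oplus\mc{Q}_q.
\end{equation}
Indeed, push-out along $\mc{N}(-p-q)\subset\mc{N}$ produces such data. The inverse operation takes the subsheaf of sections of $E$ whose values at $p$ and $q$ lie in the summands $\mc{Q}_p$ and $\mc{Q}_q$. We show that $W\cong Z$.

Given \eqref{eq:ext}, define
\begin{equation}\label{eq:phi}
\phi=\begin{pmatrix}0&b\\ c&0\end{pmatrix}:\mc{N}_p\oplus\mc{Q}_p\to\mc{N}_q\oplus\mc{Q}_q,
\end{equation}
where $b:\mc{Q}_p\to\mc{N}_q$ is the unique map for which $\det\phi=1$. The pair $(E,\phi)$ is of type (b), so we obtain a morphism $W\to Z$.

Conversely, the subbundle $N$ defines a morphism $Z\to J$. Locally on $Z$, identify $N$ and $E/N$ with the pull-backs of $\mc{N}$ and $\mc{Q}$. By (b), $\phi$ induces an isomorphism $N_p\to(E/N)_q$, and we rescale the second identification so that this isomorphism is $c$. Again by (b), the lines $\phi^{-1}(N_q)\subset E_p$ and $\phi(N_p)\subset E_q$ are complementary to $N_p$ and $N_q$. This gives data \eqref{eq:ext} in which $\phi$ has the form \eqref{eq:phi}. The two identifications are unique up to multiplying both by the same unit, which does not change the extension class. So the local maps glue to a morphism $Z\to W$. By construction, the two morphisms are mutually inverse.
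\end{proof}

\begin{prop}\label{prop:S}
There are a bundle $S\to M$ of smooth quadric threefolds and a subbundle $S_\infty\subset S$ of smooth quadric surfaces such that $U^\circ\setminus Z\cong S\setminus S_\infty$.
\end{prop}

\begin{proof}
Let $\mc{V}$ be a universal bundle on $C\times M$. In the projective bundle of lines in $\mc{H}om(\mc{V}_p,\mc{V}_q)\oplus\mc{O}_M$, put
\[S:=\{[\phi:z]\mid\det\phi=z^2\},\qquad S_\infty:=S\cap\{z=0\}.\]
Their fibers over $M$ are smooth quadrics, because the determinant is a non-degenerate quadratic form on $2\times2$ matrices. The complement $S\setminus S_\infty$ carries the family of all pairs $(E,\phi)$ with $E\in M$ and $\det\phi=1$. By Lemma \ref{lem:stab}, this family defines a surjective morphism $S\setminus S_\infty\to U^\circ\setminus Z$. It is injective, since the automorphisms of a stable bundle $E$ are scalars and these fix $\phi$. A bijective morphism of smooth, connected complex varieties is an isomorphism.
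\end{proof}

\section{Main results}

We first state what is known for the smooth curve $C$.

\begin{thm}\label{thm:smooth}
If $J$ satisfies the Hodge conjecture, so does $M$. If $C$ is very general, then the Hodge classes of $J$ are spanned by the powers of the theta divisor, and $P_A(M)=H(g-1,t)$.
\end{thm}

\begin{proof}
For $g\ge3$, the statements on $M$ are in \cite[\S1, Theorem 2 and (5.1)]{BKN}, and the statement on $J$ is \cite[Theorem 17.5.1]{BL}. For $g=2$, $J$ is an elliptic curve, $M$ is a point and $H(1,t)=1$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $J$ satisfies the Hodge conjecture, as it does if $X_0$ is very general or if $g\le4$. Then $\mc{G}_0$ and $\mc{G}_1$ satisfy the Hodge conjecture.
\end{thm}

\begin{proof}
The hypothesis holds for very general $X_0$ by Theorem \ref{thm:smooth}. It holds for $g\le 4$ because the conjecture is true in dimension at most $3$.

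By Theorem \ref{thm:smooth}, the conjecture holds for $M$. By Lemma \ref{lem:LH}, it then holds for the bundles $\mc{G}_1$, $D$ and $S$ over $M$. By Lemma \ref{lem:gysin}(1) and Proposition \ref{prop:S}, it holds for $U^\circ\setminus Z$. By Proposition \ref{prop:Z}, the variety $Z$ is smooth and pull-back $H^*(J)\to H^*(Z)$ is an isomorphism of Hodge structures, so the conjecture holds for $Z$. Now apply Lemma \ref{lem:gysin}(2) twice. The pair $Z\subset U^\circ$ gives the conjecture for $U^\circ=\mc{G}_0\setminus D$, and the pair $D\subset\mc{G}_0$ gives it for $\mc{G}_0$.
\end{proof}

\begin{rem}
In \cite[\S5]{DK}, a class in $\mr{Gr}^W_{2i}H^{2i}(\mc{G}_0\cup\mc{G}_1)$ is called algebraic if its restrictions to both components are algebraic. Restriction preserves Hodge classes. So Theorem \ref{thm:main} also gives the equality
$H^*_{\Hdg}(\mc{G}_{X_0}(2,\mc{L}_0))=H^*_A(\mc{G}_{X_0}(2,\mc{L}_0))$ of \cite[Theorem 5.2]{DK}.
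\end{rem}

The same strata allow us to count the Hodge classes.

\begin{thm}\label{thm:poly}
For every $X_0$,
\[P_{\Hdg}(\mc{G}_0)=(1+t+t^2+t^3)\,P_{\Hdg}(M)+t^{g-1}P_{\Hdg}(J).\]
For very general $X_0$, this is the formula of Theorem \ref{thm:intro2}.
\end{thm}

\begin{proof}
For a variety $Y$, put
\[e(Y):=\sum_{i,k}(-1)^k\dim\mr{Hom}_{\mr{HS}}\bigl(\mb{Q}(-i),\mr{Gr}^W_{2i}H^k_c(Y)\bigr)\,t^i.\]
If $Y$ is smooth and projective, then $e(Y)=P_{\Hdg}(Y)$. The long exact sequence of compactly supported cohomology consists of mixed Hodge structures with polarizable graded pieces (see \cite[Chapter 5]{PS}). Hence $e(Y)=e(Y')+e(Y\setminus Y')$ for $Y'\subset Y$ closed, and so
\[P_{\Hdg}(\mc{G}_0)=e(D)+e(S)-e(S_\infty)+e(Z).\]
By Lemma \ref{lem:LH}, $e(D)=e(S_\infty)$ and $e(S)=(1+t+t^2+t^3)P_{\Hdg}(M)$. By Proposition \ref{prop:Z} and the Thom isomorphism, $e(Z)=t^{g-1}P_{\Hdg}(J)$. This proves the first claim. The second follows from it by Theorems \ref{thm:smooth} and \ref{thm:main}.
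\end{proof}

\begin{rem}\label{rem:compare}
The formula stated in \cite[Theorem 1.2]{DK} is $(t^2+t^4)H(g-1,t)+H(g,t)$. The factor $t^2+t^4$ there is graded by cohomological degree, whereas $H$ is graded by codimension, so it should be read as $t+t^2$. The formula then agrees with ours for $g=2$. For $g=3$ its coefficient of $t^3$ is $4$, while Theorem \ref{thm:intro2} gives
\[P_A(\mc{G}_0)=1+2t+4t^2+5t^3+4t^4+2t^5+t^6.\]
The difference can be traced to \cite[Theorem 4.3]{DK}, which asserts that the Hodge classes in $\mr{Gr}^W_{2i}H^{2i}$ of the limit of the Jacobians form a line. The graded pieces of the limit $H^1$ are $\mb{Q}$, $H^1(C)$ and $\mb{Q}(-1)$. The weight $2i$ piece of $\wedge^{2i}H^1$ is therefore $H^{2i}(J)\oplus H^{2i-2}(J)(-1)$, and this contains two independent Hodge classes when $0<i<g$. By Theorem \ref{thm:main}, the statement of \cite[Theorem 1.1]{DK} is unaffected.
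\end{rem}

\begin{thebibliography}{99}

\bibitem{Ara}
D.~Arapura.
\newblock Motivation for Hodge cycles.
\newblock {\em Adv. Math.}, 207:762--781, 2006.

\bibitem{Ati}
M.~F. Atiyah.
\newblock Vector bundles over an elliptic curve.
\newblock {\em Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem{BKN}
V.~Balaji, A.~D. King, and P.~E. Newstead.
\newblock Algebraic cohomology of the moduli space of rank 2 vector bundles on a curve.
\newblock {\em Topology}, 36(2):567--577, 1997.

\bibitem{BDK}
S.~Basu, A.~Dan, and I.~Kaur.
\newblock Degeneration of intermediate Jacobians and the Torelli theorem.
\newblock {\em Doc. Math.}, 24:1739--1767, 2019.

\bibitem{Bho}
U.~Bhosle.
\newblock Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves.
\newblock {\em Ark. Mat.}, 30:187--215, 1992.

\bibitem{BL}
C.~Birkenhake and H.~Lange.
\newblock {\em Complex abelian varieties}, second edition.
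\newblock Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem{DK}
A.~Dan and I.~Kaur.
\newblock Hodge conjecture for the moduli space of semi-stable sheaves over a nodal curve.
\newblock arXiv:2001.01198.

\bibitem{Das}
S.~Das.
\newblock Geometry of a semistable degeneration of moduli of vector bundles on curves.
\newblock arXiv:2610.08589, 2026.

\bibitem{Del}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem{Gie}
D.~Gieseker.
\newblock A degeneration of the moduli space of stable bundles.
\newblock {\em J. Differential Geom.}, 19:173--206, 1984.

\bibitem{Jan}
U.~Jannsen.
\newblock {\em Mixed motives and algebraic $K$-theory}.
\newblock Lecture Notes in Math. 1400, Springer, 1990.

\bibitem{MOS}
V.~Mu\~noz, A.~G. Oliveira, and J.~S\'anchez.
\newblock Motives and the Hodge conjecture for moduli spaces of pairs.
\newblock {\em Asian J. Math.}, 19(2):281--306, 2015.

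\bibitem{NS}
D.~S. Nagaraj and C.~S. Seshadri.
\newblock Degenerations of the moduli spaces of vector bundles on curves II (generalized Gieseker moduli spaces).
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 109:165--201, 1999.

\bibitem{New1}
P.~E. Newstead.
\newblock Topological properties of some spaces of stable bundles.
\newblock {\em Topology}, 6:241--262, 1967.

\bibitem{New2}
P.~E. Newstead.
\newblock {\em Introduction to moduli problems and orbit spaces}.
\newblock Tata Institute of Fundamental Research, 1978.

\bibitem{PS}
C.~Peters and J.~H.~M. Steenbrink.
\newblock {\em Mixed Hodge structures}.
\newblock Springer, 2008.

\bibitem{Sun}
X.~Sun.
\newblock Moduli spaces of $\mr{SL}(r)$-bundles on singular irreducible curves.
\newblock {\em Asian J. Math.}, 7(4):609--625, 2003.

\bibitem{Tha}
M.~Thaddeus.
\newblock {\em Algebraic geometry and the Verlinde formula}.
\newblock D.Phil. thesis, University of Oxford, 1992.

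\end{thebibliography}
\end{document}
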